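\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\sph}{\mathbb S}
\newcommand{\sus}{\Sigma^\infty_+}
\newcommand{\fsus}{\Sigma^\infty_E}
\newcommand{\C}{\mathcal C}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\atrans}{\tau_{\A}(p)}
\newcommand{\ktrans}{\tau_{\K}(p)}
\newcommand{\bgtrans}{\tau_{BG}(p)}

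\begin{document}

\title[Recovering the Becker-Gottlieb Transfer]
{Recovering the Becker-Gottlieb Transfer from the Cyclicity of the Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{transfer, trace, algebraic K-theory of spaces, parametrized spectra}
\subjclass[2020]{Primary: 19D10; Secondary: 19D55, 55R12, 55R70}

\begin{abstract}
In 2006, Dorabia{\l}a and Johnson \cite{DJ} showed that for a compact ANR fibration $p:E\to X$ over a finite complex, the algebraic $\K$-theory transfer $\sus X\to\A(E)$ followed by the trace map $\A(E)\to\sus E$ is the Becker-Gottlieb transfer. We give a short proof, valid for every perfect fibration. Using the Yoneda lemma and the $1$-simplices of the cyclic bar construction, we show that the trace map sends a compact parametrized spectrum to the Dold-Puppe trace of the coaction of $\sus E$ on its homology. The theorem is this formula applied to the fibers of $p$.
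\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about diffeomorphisms of high-dimensional manifolds comes from Waldhausen's algebraic $\K$-theory of spaces. The link is a splitting
\[
\A(X)\simeq \sus X\vee \mathrm{Wh}^{\mathrm{diff}}(X),
\]
whose second summand, for a compact smooth manifold $X$, is a double delooping of the stable pseudoisotopy space \cite{Wal}, \cite{WJR}. The first summand is included by the assembly map $\alpha:\sus X\to\A(X)$ and split off by the trace map $\tr:\A(X)\to\sus X$. The latter is the B\"okstedt trace to the stable free loop space $\sus\Lambda X$, followed by evaluation of loops at the basepoint of the circle.

A fibration $p:E\to X$ with finitely dominated fibers is called perfect. It has a transfer $\atrans:\A(X)\to\A(E)$, defined by pullback, and a Becker-Gottlieb transfer $\bgtrans:\sus X\to\sus E$, defined by duality. To compare them, one forms the algebraic $\K$-theory transfer $\ktrans=\atrans\circ\alpha$ and asks whether $\tr\circ\ktrans$ is $\bgtrans$.

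For bundles of compact smooth manifolds, this follows from the index theorem of Dwyer, Weiss, and Williams \cite{DWW}. Douglas \cite{Dou} treated compact ENR fibrations after collapsing $E$ to a point. Dorabia{\l}a and Johnson \cite{DJ} proved it for compact ANR fibrations over finite complexes, by extending each map to pairs and checking the axioms of Becker and Schultz \cite{BS}. Lind and Malkiewich \cite[Cor.~1.3]{LM} then proved it for all perfect fibrations. They identify the transfer on free loop spaces with a Reidemeister trace, which they compare with $\bgtrans$ by duality in a bicategory of parametrized spectra. Carmeli, Cnossen, Ramzi, and Yanovski \cite[Thm~6.12]{CCRY} deduce the same comparison from their induced character formula, which rests on the functoriality of traces in symmetric monoidal $(\infty,2)$-categories. The restriction along $\alpha$ is essential: Lehner, Malkiewich, and Naef \cite{LMN} have recently found a finite covering with $\tr\circ\atrans\not\simeq\bgtrans\circ\tr$.

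The purpose of this article is to give a direct proof, in the generality reached by Lind and Malkiewich.

\begin{mainthm}
For any perfect fibration $p:E\to X$, and in particular for any compact ANR fibration over a finite CW complex, the diagram of spectra
\[
\xymatrix{
& \A(E)\ar[d]^{\tr}\\
\sus X\ar[r]_-{\bgtrans}\ar[ur]^{\ktrans} & \sus E
}
\]
commutes up to homotopy.
\end{mainthm}

The argument imitates a computation in algebra. A finitely generated projective module $M$ over a group ring has a dual basis, which expresses $1_M$ as a sum of maps factoring through the ring. Composing the factors in the opposite order gives the Hattori-Stallings rank of $M$. Passing to coinvariants turns the dual basis into a dual basis of an abelian group, simply because a functor preserves composition. For a compact parametrized spectrum $M$ over $E$, the same two steps give
\[
\tr\cls M\simeq\Lef(\delta_M),
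\]
where $\cls M$ is the point of $\A(E)$ given by $M$, the map $\delta_M$ is the coaction of $\sus E$ on the homology of $M$, and $\Lef$ is the Dold-Puppe trace. When $M$ comes from a fiber of $p$, the coaction is given by the diagonal, and the right side is the definition of the Becker-Gottlieb transfer. Thus we need no relative transfers, no analysis of the free loop transfer, and no traces in bicategories or $(\infty,2)$-categories. Apart from general category theory, we quote only the constructions of the three maps and the standard comparisons between their models.

Several ingredients are borrowed. The closest earlier work is \cite{CCRY}, where the transfer is studied as the trace of a generalized endomorphism induced from the total space; our coaction plays that role. Reversing the order of composition is the Dennis-Waldhausen Morita argument, as in \cite{BM} and \cite{LM}. The coaction also underlies the description of $\A$-theory by comodules due to Hess and Shipley \cite{HS}. Raptis \cite[\S3.1]{Rap} uses the theorem to compute $\tr$ on families of retractive spaces. We go in the opposite direction, and our contribution is the direct computation in Prop.~\ref{formula}.

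Section 2 recalls the three maps and ends by reducing the theorem to two propositions. The first, in Section 3, identifies the coaction with the diagonal. The second, in Section 4, is the formula above.

\section{Notation and Background}

The material before the main theorem is standard. We include short proofs where we need a construction in a particular form.

\subsection{Fibrations and Families}

A \emph{perfect fibration} is a Hurewicz fibration $p:E\to X$, over a base of CW homotopy type, whose fibers $F_x$ are homotopy retracts of finite complexes. The compact ANR fibrations of \cite{BS} and \cite{DJ} are fiber bundles over finite complexes with finite dimensional compact ANR fibers, so they are perfect.

We work in the $\infty$-categories of spaces and of spectra \cite{Lur}, so all colimits are homotopy colimits. In a stable $\infty$-category $\C$, we write $[M,N]$ for the mapping \emph{spectrum} and $\C^\simeq$ for the space of objects.

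A \emph{family} indexed by a space $B$ is a functor out of $B$. As $B\simeq B^{op}$, two families $M_b$ and $N_b$ in $\C$ give a family of spectra $[M_b,N_b]$. Maps and homotopies of spectra are \emph{natural in $b$} if they are given in $\Fun(B,\Sp)$, where a spectrum not depending on $b$ is read as a constant family. A natural map which is an equivalence for each $b$ has a natural inverse. Since $\sus B=\colim_B\sph$, a map $\sus B\to W$ is the same thing as a family of maps $\sph\to W$ indexed by $B$.

\subsection{Parametrized Spectra}

A parametrized spectrum over $E$ is an object $N$ of $\Fun(E,\Sp)$. Its \emph{homology} is the spectrum
\[
HN=\colim_{e\in E}N(e).
\]
The functor $H$ is left adjoint to the constant family functor, and the unit consists of the canonical maps $u_e:N(e)\to HN$.

Taking homotopy fibers $Y_e$ identifies spaces $Y$ over $E$ with families of spaces indexed by $E$, and $Y=\colim_eY_e$. We write $\fsus Y$ for the family $e\mapsto\sus Y_e$, so that $H\fsus Y=\sus Y$. Put $P_e=\fsus\{e\}$, and let $E(e,e')$ be the space of paths from $e$ to $e'$. The Yoneda lemma gives natural identifications
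\[
[P_e,N]=N(e),\qquad [P_e,P_{e'}]=\sus E(e,e'),\qquad HP_e=\sph .
\]
The effect of a left adjoint on mapping spectra is composition with the unit, so
\begin{equation}\label{unit}
H:[P_e,N]\to[\sph,HN]\quad\text{is the map}\quad u_e:N(e)\to HN.
\end{equation}
For $N=\fsus Y$, this map is induced by $Y_e\to Y$.

Let $\C_E$ be the category of compact parametrized spectra over $E$, that is, the thick subcategory generated by the $P_e$. Since $HP_e=\sph$, the homology of any object of $\C_E$ is a finite spectrum.

\subsection{Constructing the Algebraic $\K$-theory Transfer}

An object $M$ of a small stable $\infty$-category $\C$ determines a map $\cls M:\sph\to\K(\C)$, naturally in $M\in\C^\simeq$. Fiberwise stabilization identifies $\A(E)$, the $\K$-theory of finitely dominated retractive spaces over $E$, with $\K(\C_E)$; see \cite[Cor.~1.4]{LM2} and \cite[Thm~8.3.2]{Mal}. Stabilization commutes with pushforward and pullback, so $\atrans$ is induced by $p^*:\C_X\to\C_E$. Notice that
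\[
p^*P_x=\fsus F_x=\colim_{e\in F_x}P_e
\]
is compact because $F_x$ is finitely dominated.

The assembly map $\alpha:\sus X\to\A(X)$ is a natural transformation of functors of $X$, and for $X$ a point it is the unit $\cls\sph$.

\begin{lemma}\label{ktransfer}
The map $\ktrans$ is the family $\cls{\fsus F_x}$, indexed by $x\in X$.
\end{lemma}

\begin{proof}
The identity functor of spaces is corepresented by the point. By the Yoneda lemma, the adjoint $X\to\Omega^\infty\A(X)$ of $\alpha$ is therefore given by pushing $\cls\sph$ forward along the maps $x:*\to X$. That is, $\alpha$ is the family $\cls{P_x}$. Now apply $p^*$.
\end{proof}

\subsection{Constructing the Trace Map}

A family $(M_b)_{b\in B}$ in $\C$ has a cyclic bar construction
\[
Z_n(B)=\colim_{(b_0,\dots,b_n)\in B^{n+1}}
[M_{b_0},M_{b_1}]\wedge\dots\wedge[M_{b_{n-1}},M_{b_n}]\wedge[M_{b_n},M_{b_0}],
\]
whose faces compose adjacent maps and whose degeneracies insert identities; see \cite{AFMR} or \cite[\S1]{Hoy}. When $B$ is a set, this is the classical construction for a spectral category. One puts $\THH(\C)=|Z_\bullet(\C^\simeq)|$. The choice of family matters little, by Morita invariance (compare \cite[Thm~5.12]{BM}).

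\begin{lemma}\label{morita}
If the $M_b$ generate $\C$ as a thick subcategory, then the map $|Z_\bullet(B)|\to\THH(\C)$ is an equivalence.
\end{lemma}

\begin{proof}
On both sides, allow any biexact functor $Q:\C^{op}\times\C\to\Sp$ in place of $[-,-]$ in the last smash factor. Both sides preserve colimits in $Q$, and the functors $[-,M_b]\wedge[M_{b'},-]$ generate all $Q$ under colimits and desuspension. For these, both simplicial spectra are augmented to $[M_{b'},M_b]$, with an extra degeneracy inserting the identity of $M_{b'}$.
\end{proof}

The $0$-simplices of $Z_\bullet(\C^\simeq)$ give maps $j_M:[M,M]\to\THH(\C)$, natural in $M\in\C^\simeq$. The $1$-simplices give a commutative square
\begin{equation}\label{cyclic}
\vcenter{\xymatrix{
[M,P]\wedge[P,M]\ar[r]\ar[d] & [P,P]\ar[d]^{j_P}\\
[M,M]\ar[r]_-{j_M} & \THH(\C),
}}
\end{equation}
natural in $(M,P)\in\C^\simeq\times\C^\simeq$. The unlabeled arrows are the two faces, namely composition in the two possible orders.

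The B\"okstedt trace, also called the topological Dennis trace, is a natural map $\dtr:\K(\C)\to\THH(\C)$ which sends each object to its identity:
\begin{equation}\label{dennis}
\dtr\cls M\simeq j_M\circ 1_M,\qquad\text{naturally in }M\in\C^\simeq .
\end{equation}
Here $1_M:\sph\to[M,M]$ is the unit. This property is built into the construction in \cite{DGM} and \cite{CLMPZ}. It also holds in any model by the Yoneda lemma, since $\C\mapsto\C^\simeq$ is corepresented by finite spectra and $\dtr\cls\sph=1\in\pi_0\THH(\sph)$ \cite[Thm~10.6]{BGT}. On the $\K$-theory of free modules over a connective ring spectrum, $\dtr$ agrees with the map defined using matrices in \cite{BHM}; see \cite{DGM} and the discussion in \cite[\S2.2]{CLMPZ}.

Let $\ev:\sus\Lambda E\to\sus E$ be induced by evaluation at $1\in S^1$. Writing $\Lambda E=\colim_eE(e,e)$, this is the colimit of the maps $\sus E(e,e)\to\sph$ induced by $E(e,e)\to *$.

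\begin{lemma}\label{loops}
The maps $j_{P_e}$ induce an equivalence
\[
\theta:\sus\Lambda E=\colim_{e\in E}\,[P_e,P_e]\longrightarrow\THH(\C_E).
\]
If $E$ is connected with loop group $G$, then under the Morita equivalence
\[
\sus|N^{cy}G|=\THH(\sus G)\simeq\THH(\C_E),
\]
the map $\ev\circ\,\theta^{-1}$ is induced by the projection $\pi:|N^{cy}G|\to BG\simeq E$ from the cyclic nerve to the nerve.
\end{lemma}

\begin{proof}
For a map $B\to E$, the family $(P_b)$ has $Z_\bullet(B)=\sus L_\bullet(B)$, where
\[
L_n(B)=\colim_{B^{n+1}}E(b_0,b_1)\times\dots\times E(b_{n-1},b_n)\times E(b_n,b_0).
\]
Omitting the last factor defines a simplicial space $N_\bullet(B)$ and a projection $L_\bullet(B)\to N_\bullet(B)$, functorial in $B$.

For $B=E$, these are the spaces of maps into $E$ from a subdivided circle and a subdivided interval. All simplicial operators are equivalences, so the projection realizes to the evaluation $L_0(E)=\Lambda E\to N_0(E)=E$. Lemma \ref{morita} now gives the first claim. For $B$ a point, the projection realizes to $\pi$, and functoriality for $B\to E$ gives the second claim.
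\end{proof}

\begin{defn}
The \emph{trace map} is $\tr=\ev\circ\,\theta^{-1}\circ\dtr:\A(E)\to\sus E$.
\end{defn}

This is the map used in \cite[\S2.8]{DJ}. There one works on each component of $E$, with the equivalence $|N^{cy}G|\to\Lambda BG$ adjoint to the circle action followed by $\pi$. Evaluating at $1$ gives back $\pi$, as in Lemma \ref{loops}.

\subsection{The Becker-Gottlieb Transfer}

Let $V$ be a finite spectrum and $DV=[V,\sph]$. Identifying $V$ with $[\sph,V]$, composition in the two orders gives maps
\[
[V,V]\xleftarrow{\ \nu\ }DV\wedge V\xrightarrow{\ \epsilon\ }\sph .
\]
The map $\nu$ is an equivalence, and $\eta=\nu^{-1}\circ1_V$ is the coevaluation. The \emph{Dold-Puppe trace} \cite{DP} of a map $f:V\to V\wedge W$ is the composite
\[
\Lef(f):\ \sph\xrightarrow{\ \eta\ }DV\wedge V\xrightarrow{1\wedge f}DV\wedge V\wedge W\xrightarrow{\epsilon\wedge1}W.
\]
Clearly $\Lef((1\wedge k)\circ f)\simeq k\circ\Lef(f)$ for any $k:W\to W'$. All of this applies equally to families.

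For a perfect fibration, the diagonals $\Delta_x:\sus F_x\to\sus F_x\wedge\sus F_x$ give a family of maps $\Lef(\Delta_x):\sph\to\sus F_x$. Its colimit over $X$ is the \emph{Becker-Gottlieb transfer}. This is the construction by fiberwise duality of \cite{BG}; see \cite[Ch.~15]{MS}, or \cite[\S6]{CCRY} for the present language. Equivalently, if $i_x:\sus F_x\to\sus E$ is induced by the inclusion, then $\bgtrans$ is the family $i_x\circ\Lef(\Delta_x)$.

With the three maps in hand, we turn to the theorem.

\begin{thm}\label{main}
If $p:E\to X$ is a perfect fibration, then $\tr\circ\ktrans=\bgtrans$ in the homotopy category of spectra.
\end{thm}

\begin{proof}
Put $M_x=\fsus F_x$. By Lemma \ref{ktransfer}, $\tr\circ\ktrans$ is the family $\tr\cls{M_x}$. With $\delta$ the coaction of Def.~\ref{coaction}, Props \ref{formula} and \ref{diagonal} below give the first two of the homotopies
\[
\tr\cls{M_x}\simeq\Lef(\delta_{M_x})\simeq\Lef\big((1\wedge i_x)\circ\Delta_x\big)\simeq i_x\circ\Lef(\Delta_x).
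\]
All three are natural in $x\in X$, and the last family is $\bgtrans$.
\end{proof}

\section{The Coaction}

This short section extends the diagonal of a space over $E$ to arbitrary parametrized spectra.

\begin{defn}\label{coaction}
For a parametrized spectrum $N$ over $E$, the \emph{coaction} is the colimit of the maps $u_e:N(e)\to HN$,
\[
\delta_N:\ HN=\colim_{e\in E}N(e)\longrightarrow\colim_{e\in E}HN=HN\wedge\sus E .
\]
\end{defn}

Let $c:\sus E\to\sph$ be induced by $E\to *$. Then $1\wedge c$ is the counit of the adjunction between $H$ and the constant family functor, while $\delta_N$ is $H$ applied to the unit. The triangle identity therefore says that, naturally in $N$,
\begin{equation}\label{counit}
(1\wedge c)\circ\delta_N\simeq 1.
\end{equation}

\begin{prop}\label{diagonal}
For a space $i:Y\to E$ over $E$, the coaction on $H\fsus Y=\sus Y$ is induced by $(1,i):Y\to Y\times E$, naturally in $Y$.
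\end{prop}

\begin{proof}
Since $\sus$ preserves colimits, the coaction is induced by the colimit of the maps of spaces $Y_e\to Y$. When families of spaces are viewed as spaces over $E$, the colimit is the forgetful functor, and its right adjoint is $-\times E$. The maps $Y_e\to Y$ form the unit of this adjunction, which is $(1,i)$.
\end{proof}

\section{Cyclicity}

It remains to compute the trace map on objects. We first obtain the analog of a dual basis, and then use the square \eqref{cyclic} to reverse the order of composition.

\begin{lemma}\label{basis}
For $M,N\in\C_E$, composition induces an equivalence
\[
\mu:\colim_{e\in E}\,[M,P_e]\wedge[P_e,N]\longrightarrow[M,N].
\]
\end{lemma}

\begin{proof}
The objects $M$ for which this holds form a thick subcategory, so we may take $M=P_a$. The source is then $\colim_e\sus E(a,e)\wedge N(e)$, which is the colimit of $N(e)$ over the space of paths starting at $a$, with $e$ the endpoint. That space is contractible. Hence the constant path gives an equivalence from $N(a)$ to the source, and its composite with $\mu$ is the identity of $N(a)=[P_a,N]$.
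\end{proof}

\begin{prop}\label{formula}
For any space $E$, there is a homotopy
\[
\tr\cls M\simeq\Lef(\delta_M)
\]
of maps $\sph\to\sus E$, natural in $M\in\C_E^\simeq$.
\end{prop}

\begin{proof}
We let $M$ vary, so the whole proof takes place in $\Fun(\C_E^\simeq,\Sp)$. Put
\[
V=HM,\qquad R=\colim_{e\in E}\,[M,P_e]\wedge[P_e,M].
\]
Composition in the two orders gives maps
\[
[M,M]\xleftarrow{\ \mu\ }R\xrightarrow{\ \mu'\ }\colim_{e\in E}\,[P_e,P_e]=\sus\Lambda E .
\]
By Lemma \ref{basis}, we may define $r=\mu^{-1}\circ1_M:\sph\to R$. Taking $P=P_e$ in \eqref{cyclic} and passing to the colimit over $e$ in the top row gives $j_M\,\mu\simeq\theta\,\mu'$. So $\dtr\cls M\simeq\theta\,\mu'\,r$ by \eqref{dennis}, and therefore
\begin{equation}\label{rank}
\tr\cls M\simeq\ev\circ\,\mu'\circ r.
\end{equation}

Next we apply the functor $H$. It preserves composition and takes $P_e$ to $\sph$, so it gives a commutative diagram, natural in $(M,e)$,
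\[
\xymatrix{
[M,M]\ar[d]_{H} & [M,P_e]\wedge[P_e,M]\ar[l]\ar[r]\ar[d]^{H\wedge H} & [P_e,P_e]\ar[d]^{H}\\
[V,V] & DV\wedge V\ar[l]^-{\nu}\ar[r]_-{\epsilon} & \sph .
}
\]
By \eqref{unit}, the right vertical map is induced by $E(e,e)\to *$, so its colimit over $e$ is $\ev$. The left column does not depend on $e$. Passing to the colimit in the other two columns thus gives a commutative diagram
\[
\xymatrix@C=3em{
[M,M]\ar[d]_{H} & R\ar[l]_-{\mu}\ar[r]^-{\mu'}\ar[d]^{h} & \sus\Lambda E\ar[d]^{\ev}\\
[V,V] & DV\wedge V\wedge\sus E\ar[l]^-{\nu\wedge c}\ar[r]_-{\epsilon\wedge1} & \sus E .
}
\]
Again by \eqref{unit}, the map $H\wedge H$ is the composite
\[
[M,P_e]\wedge M(e)\xrightarrow{H\wedge1}DV\wedge M(e)\xrightarrow{1\wedge u_e}DV\wedge V.
\]
Hence $h\simeq(1\wedge\delta_M)\,g$, where $g:R\to DV\wedge V$ is the colimit of the maps $H\wedge1$.

Now \eqref{counit} and the left square give
\[
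\nu\,g\,r\simeq(\nu\wedge c)\,h\,r\simeq H\,\mu\,r\simeq H\circ1_M\simeq1_V,
\]
so $g\,r$ is the coevaluation $\eta$. Finally, \eqref{rank} and the right square give
\[
\tr\cls M\simeq(\epsilon\wedge1)\,h\,r\simeq(\epsilon\wedge1)(1\wedge\delta_M)\,\eta=\Lef(\delta_M).\qedhere
\]
\end{proof}

\begin{rem}
The proof also gives the free loop space form of the theorem \cite[Thm~1.2]{LM}. Under $\theta$, the constant loop at $x$ is the class of the identity of $P_x$, which $\THH(p^*)$ sends to the class of the identity of $\fsus F_x$. So the composite of the inclusion of constant loops, the transfer $\THH(p^*):\sus\Lambda X\to\sus\Lambda E$, and $\ev$ is again the family $\tr\cls{\fsus F_x}$, which is $\bgtrans$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFMR} D. Ayala, J. Francis, A. Mazel-Gee, and N. Rozenblyum, \emph{Factorization homology of enriched $\infty$-categories}, arXiv:1710.06414.

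\bibitem{BG} J. C. Becker and D. H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. \textbf{33} (1976), 107--133.

\bibitem{BS} J. C. Becker and R. E. Schultz, \emph{Axioms for bundle transfers and traces}, Math. Z. \textbf{227} (1998), 583--605.

\bibitem{BGT} A. J. Blumberg, D. Gepner, and G. Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{BM} A. J. Blumberg and M. A. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. \textbf{16} (2012), 1053--1120.

\bibitem{BHM} M. B\"okstedt, W. C. Hsiang, and I. Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--540.

\bibitem{CLMPZ} J. A. Campbell, J. A. Lind, C. Malkiewich, K. Ponto, and I. Zakharevich, \emph{Spectral Waldhausen categories, the $S_\bullet$-construction, and the Dennis trace}, arXiv:2006.04006.

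\bibitem{CCRY} S. Carmeli, B. Cnossen, M. Ramzi, and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem{DP} A. Dold and D. Puppe, \emph{Duality, trace, and transfer}, Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980, 81--102.

\bibitem{DJ} W. Dorabia{\l}a and M. W. Johnson, \emph{Factoring the Becker-Gottlieb transfer through the trace map}, arXiv:math/0601620.

\bibitem{Dou} C. L. Douglas, \emph{Trace and transfer maps in the algebraic K-theory of spaces}, K-Theory \textbf{36} (2005), 59--82.

\bibitem{DGM} B. I. Dundas, T. G. Goodwillie, and R. McCarthy, \emph{The local structure of algebraic K-theory}, Algebra and Applications 18, Springer, 2013.

\bibitem{DWW} W. Dwyer, M. Weiss, and B. Williams, \emph{A parametrized index theorem for the algebraic K-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

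\bibitem{HS} K. Hess and B. Shipley, \emph{Waldhausen K-theory of spaces via comodules}, Adv. Math. \textbf{290} (2016), 1079--1137.

\bibitem{Hoy} M. Hoyois, \emph{The homotopy fixed points of the circle action on Hochschild homology}, arXiv:1506.07123.

\bibitem{LMN} G. Lehner, C. Malkiewich, and F. Naef, \emph{The Becker--Gottlieb transfer is not functorial: An example based on units of group rings}, arXiv:2610.18720.

\bibitem{LM} J. A. Lind and C. Malkiewich, \emph{The transfer map of free loop spaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2503--2552; arXiv:1604.03067.

\bibitem{LM2} J. A. Lind and C. Malkiewich, \emph{The Morita equivalence between parametrized spectra and module spectra}, arXiv:1702.07794.

\bibitem{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009; and \emph{Higher algebra}, 2017.

\bibitem{Mal} C. Malkiewich, \emph{A convenient category of parametrized spectra}, arXiv:2305.15327.

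\bibitem{MS} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{Rap} G. Raptis, \emph{On transfer maps in the algebraic K-theory of spaces}, arXiv:1901.05539.

\bibitem{Wal} F. Waldhausen, \emph{Algebraic K-theory of topological spaces II}, Algebraic Topology (Aarhus, 1978), Lecture Notes in Math. 763, Springer, 1979, 356--394.

\bibitem{WJR} F. Waldhausen, B. Jahren, and J. Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Studies 186, Princeton Univ. Press, 2013.

\end{thebibliography}

\end{document}
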